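\documentclass[noshowpacs,amsmath,amssymb,twocolumn]{revtex4}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}
\title{Memory-optimal design of a real-time quantum random number generator with timing-safe output}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much entropy a real-time quantum random number generator must waste when its extractor has $b$ bits of
memory and the output has to be perfectly random even for an observer who sees when the bits are released. Block
extractors of the Elias type meet this requirement, but their loss per clock tick is of order $(\log b)/b$. We prove that
the smallest possible loss is $(\kappa+o(1))V/b^2$, where $V$ is the varentropy rate of the detector record and $\kappa$
is a universal constant between 28.4 and 85. The limit is approached by a deterministic table-driven extractor, which is
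exact for any count rate and for any dead time and afterpulsing within a given range. Neither a seed nor knowledge of the
source allows a smaller loss. For an ideal detector counting at 1.2~MHz with a 16~ns clock, a simplified version with a
128-bit state and a 2~MB table provably gives more than 6.6 bits per click.
\end{abstract}

\maketitle

Quantum random number generators (QRNGs) with one single-photon detector (SPD) are valued for having few parts that can
fail. Kravtsov, Radchenko, Kulik and Molotkov~\cite{KRKM} showed that the processing can be equally modest. They stored
the Elias algorithm~\cite{E72} in a 2~MB look-up table addressed by a 20-bit buffer and obtained about one exactly
unbiased bit per click, with no seed and no entropy estimate. They also found that the efficiency grows only slowly with
the size of the buffer. In this work we determine how fast it can grow and construct an extractor that attains the limit.

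Later generators use much longer blocks and compute the rank of a block by enumeration~\cite{B17}. They also treat the
photocounts as a Markov chain, which accounts for the memory of the SPD~\cite{AM24,BKM24}. The limit of this approach is
known~\cite{SW14}. Consider Markov sources of a given order with positive transition probabilities and $d$ free
parameters. An extractor that is exact for all of them loses at least $(d/2)\log n-O(1)$ bits on a block of $n$ letters,
and the Elias algorithm attains this value. A machine with $b$ bits of memory can release at most $b+O(1)$ uniform bits
at the end of a block. Its loss per letter is therefore at least of order $(\log b)/b$.

Streaming extractors release each bit as soon as it is formed~\cite{BCG09,ZB12}. The one of Ref.~\cite{BCG09} loses only
$O(\log n)$ bits in $n$ inputs and needs only $O(\log n)$ bits of memory. In a real-time device, however, the moments of
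release can be observed, and they may betray the bits. For example, apply the von Neumann rule~\cite{N51} to pairs of raw
bits and then, following Peres~\cite{P92}, to the parities of these pairs. Two bits leave together at the fourth tick only
if the parities were 0 and 1. The second-stage bit is then known to anyone who watches the output line. Block extraction
is free of this defect, since permuting the data of a block does not move its end.

Samplers whose running time is independent of their output were studied in Ref.~\cite{BDNT23}, and buffers that smooth
the pace of a von Neumann corrector in Ref.~\cite{F15}. For exact sampling without a timing condition, a loss $\rho$ is
known to require $\Omega(\log(1/\rho))$ bits of memory~\cite{DS26}. We know of no earlier extractor that is exact in the
presence of a timing observer and improves on the order $(\log b)/b$, and of no lower bound for this problem.

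We describe the SPD as follows. At every clock tick it reports a click or no click, with a probability that depends in an
unknown way on the last $\tau$ ticks. This covers dead time and afterpulsing of range $\tau$. The word $X_t$ formed by the
last $\tau$ reports is a Markov chain on a finite alphabet $\cA$ with an unknown transition matrix $\theta$. In statements
about rates, $\theta$ is assumed irreducible on the letters that occur. With logarithms to base 2, put
\[
I_t=-\sum_{s=1}^t\log\theta(X_{s-1},X_s).
\]
The entropy rate is $h=\lim\E I_t/t$, and the varentropy rate is $V=\lim\mathrm{Var}(I_t)/t$.

We need some standard facts~\cite{MT09,A67}. Let $\Sigma_t$ be the sum of a fixed function of the transitions over $t$
ticks, minus $t$ times its stationary mean. It equals a martingale with bounded increments plus a bounded term. Hence, for
every initial letter, $\E\Sigma_t=O(1)$ and
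\begin{equation}
P(|\Sigma_t|\ge r)\le2e^{-cr^2/t}.
\label{azuma}
\end{equation}
Here and below $c$ stands for positive constants that may depend on $\theta$ and on fixed design parameters, but not on
$b$. By the central limit theorem (CLT), the increments of $I_t-th$ over consecutive stretches of $m$ ticks, divided by
$\sqrt m$, converge in law to independent centered Gaussians of variance $V$. Both $h$ and $V$ are smooth in $\theta$ as
long as its zero entries are kept fixed.

A \emph{$b$-bit extractor} is a machine with at most $2^b$ states, all counters and output buffers included. It reads
$X_0$ silently. At each later tick its state and the new letter determine the next state and an output string of length
$\ell_t\ge0$. Let $T_t=(\ell_1,\dots,\ell_t)$ be the timing record, $L_t=\ell_1+\dots+\ell_t$, and $W_t$ the whole output
up to tick $t$. The extractor is \emph{timing-safe} if, for every $t$, the string $W_t$ is exactly uniform on
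$\{0,1\}^{L_t}$ given $T_t$. Its loss and its leak are
\begin{align*}
\rho&=\limsup_{t\to\infty}\,(h-\E L_t/t),\\
\sigma&=\limsup_{t\to\infty}\,[\E L_t-H(W_t|T_t)]/t,
\end{align*}
where $H$ is the Shannon entropy. A timing-safe extractor has $\sigma=0$.

\medskip
\noindent\textbf{Theorem.} \emph{There is a constant $\kappa$, with $2\pi^2/\ln2\le\kappa<85$, such that the following
holds for every finite alphabet.}

\emph{(a) For every $\delta>0$ there is a sequence of deterministic $b$-bit extractors that are timing-safe for every
$\theta$ and satisfy}
\[
\limsup_{b\to\infty}b^2\rho\le(\kappa+\delta)V
\]
\emph{for every irreducible $\theta$ with $V>0$. They consist of an integer register and a table with $2^{O(\log^6b)}$
entries.}

\emph{(b) For every irreducible $\theta$ with $V>0$, every sequence of $b$-bit extractors satisfies}
\[
\liminf_{b\to\infty}b^2(\rho+2\sigma)\ge\kappa V.
\]
\emph{This holds even if the extractors depend on $\theta$, on the time $t$, and on a public seed independent of the
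source, which is then counted as part of $T_t$.}
\medskip

The least loss of a timing-safe extractor is thus $(\kappa+o(1))V/b^2$. A loss $\rho$ can be reached with about
$\sqrt{\kappa V/\rho}$ bits of memory, where block extraction needs of order $\rho^{-1}\log(1/\rho)$. Part (b) also shows
that every extractor with loss $o(b^{-2})$ leaks. This applies to the one of Ref.~\cite{BCG09}, restarted whenever its
counters are full.

The idea is the following. The information received, $I_t$, wanders around the line $th$ and needs about $b^2/V$ ticks to
move by the size of the memory. During this time bits can be released at a steady rate. The rate must then be corrected,
and each correction is public and costs a few bits of entropy. We first show how to follow a release schedule exactly,
and then find the cheapest schedule.

The input is cut into frames. The \emph{type} of a string $x_0x_1\dots x_t$, where $x_0$ is the letter preceding the frame,
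consists of its first letter, its last letter and its transition counts. Strings of one type are equally probable for
every $\theta$. A \emph{plan} for a frame is a finite layered graph, in which the node $v_t$ is a function of $v_{t-1}$ and
$x_t$. The frame ends when a terminal node is reached. Every node must determine the type of the string read so far. A
non-terminal node $v=v_t$ must also determine planned output lengths $l_1,\dots,l_t$, extending those of its predecessors.
We write $l(v)=l_t$ and $\Lambda(v)=l_1+\dots+l_t$. A terminal node must determine $l_1,\dots,l_{t-1}$.

Fix a register size $B$. The table assigns $N=1$ to the root and, recursively,
\[
M(v)=\sum_{u\to v}N(u),\quad N(v)=\min\{\lfloor2^{-l(v)}M(v)\rfloor,2^B\}.
\]
The sum runs over the edges entering $v$, taken in a fixed order. The offset of an edge is the sum of the terms before it.
At the node $u$ the register holds an integer $z\in[0,N(u))$. On passing to $v$ the machine adds the offset to $z$, which
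gives $y\in[0,M(v))$. There are three cases.

If $v$ is non-terminal and $y<2^{l(v)}N(v)$, the last $l(v)$ binary digits of $y$ are released and the others become the
new $z$. If $v$ is non-terminal and $y$ is larger, the machine \emph{stalls}: it keeps following the graph but stays silent
for the rest of the frame. If $v$ is terminal, the Elias rule is applied. The range $[0,M(v))$ is split into intervals
whose lengths are distinct powers of two, and the position of $y$ in its interval is released.

Ranking by offsets is enumerative coding~\cite{C73}, and early release of digits on a lattice of types appears in
Ref.~\cite{BCG09}. The new feature is that paths are merged only if their timing records agree.

\medskip
\noindent\textbf{Lemma 1.} \emph{(i) The machine is timing-safe for every $\theta$, also when each plan is chosen from the
types of earlier frames.}

\emph{(ii) Suppose that, under some Markov law, each string leading to a non-terminal node $v$ has probability
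$2^{-I(v)}$, and that $I(v)-\Lambda(v)\le B$. Then the probability of stalling at $v$ is at most $2^{\Lambda(v)-I(v)}$,
and it is zero if $l(v)=0$.}

\emph{(iii) Let a frame have at most $n$ letters, terminal node $v_{\rm end}$ and stall probability $p_s$. Its entropy
exceeds its mean output length by at most}
\begin{equation}
H(v_{\rm end})+3+p_sn\log|\cA|.
\label{frameloss}
\end{equation}

\noindent\emph{Proof.} We claim that the pair (output, $z$) maps the strings that pass $v$ without a stall bijectively onto
$\{0,1\}^{\Lambda(v)}\times[0,N(v))$. Assume this for the predecessors of $v$. They have a common planned length
$\Lambda'$, so the pair (output, $y$) maps the unstalled arrivals at $v$ bijectively onto
$\{0,1\}^{\Lambda'}\times[0,M(v))$. Moving $l(v)$ digits from $y$ to the output completes the induction.

Now divide the strings of a frame into groups. Unfinished unstalled strings are grouped by $(v,z)$. Stalled strings are
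grouped by the node of the stall, the value of $y$ there, and the letters read afterwards. Finished unstalled strings are
grouped by the terminal node and the Elias interval. Within a group the type and the actual timing are fixed, and every
output word of the corresponding length occurs exactly once. The next plan and the law of the next frame depend on the
past only through types. Given the groups of all frames up to tick $t$, the frames are therefore independent and uniform
on their groups. Then $W_t$ is uniform and $T_t$ is fixed, which proves (i).

For (ii), the $2^{\Lambda-l}M$ unstalled arrivals have total probability at most one, so $2^{-l}M\le2^{I-\Lambda}\le2^B$.
The cap on $N(v)$ is thus inactive. The number of strings that stall at $v$ is $2^{\Lambda-l}(M\bmod2^l)$. It is less than
$2^\Lambda$, and it vanishes for $l=0$.

For (iii), let $U$ be the group of the finished frame if there was no stall, and a special symbol otherwise. Each Elias
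interval is longer than all the shorter ones together. Its rank by length therefore has mean at most 2 and entropy at most
2, which gives $H(U)\le1+H(v_{\rm end})+2$. Given an ordinary value of $U$, the entropy of the frame equals its output
length. Given the special value, it is at most $n\log|\cA|$. $\square$
\medskip

By Eq.~(\ref{frameloss}) the loss is essentially the entropy of the schedule, which has to follow a random walk. Let
$S_k=G_1+\dots+G_k$, with independent centered Gaussians $G_k$ of variance $\eta$. A \emph{tracker} is a sequence of
discrete random variables $C^K=(C_1,\dots,C_K)$ such that $|S_k-C_k|\le1/2$ almost surely and, for each $k$, the pair
$(G^k,C^k)$ is independent of $(G_{k+1},\dots,G_K)$. Let $e(\eta,K)$ be the infimum of $H(C^K)$ over trackers, and define
\begin{equation}
\kappa=\sup_{\eta>0}\,\liminf_{K\to\infty}\frac{e(\eta,K)}{K\eta}.
\label{kappa}
\end{equation}
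Related problems are the non-causal coding of Brownian motion in the supremum norm~\cite{DS06} and its causal coding with
mean-square error, for which threshold rules are optimal~\cite{GK19}.

An integer variable with mean absolute value at most $\mu$ has entropy at most
\[
\varphi(\mu)=\mu\log[2e(1+1/\mu)].
\]
Indeed, the geometric law maximizes the entropy of its modulus, and the sign costs at most $\mu$. The function $\varphi$ is
increasing and concave.

A path can be followed between two sampling times by dyadic chaining. Let $D(u)$, $0\le u\le1$, be a path with $D(0)=0$.
Fix $\zeta\ge6$, and for $j\ge1$ put
\[
\zeta_j=\zeta+(j-1)/2,\qquad r_j=\zeta_j\,2^{-j/2}\sqrt\eta.
\]
There are $2^{j-1}$ dyadic intervals of length $2^{-j}$ that are left halves of their parents. Each receives a label $\nu$,
the integer nearest to the increment of $D$ over it divided by $2r_j$. For dyadic $u<1$, the binary expansion of $u$ splits
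$[0,u]$ into such intervals, at most one of each length. The \emph{refinement} at $u$ is the sum of their values $2r_j\nu$.
It depends only on the path up to $u$.

\medskip
\noindent\textbf{Lemma 2.} \emph{The refinement differs from $D(u)$ by at most $3\zeta\sqrt\eta$. If $D$ is a Brownian
motion with $\mathrm{Var}\,D(1)=\eta$, the refinement extends to all $u<1$, and}
\begin{equation}
\sum_\nu H(\nu)\le\sum_{j\ge1}2^{j-1}\varphi(e^{-\zeta_j^2/2})\le2\zeta^2e^{-\zeta^2/2}.
\label{guard}
\end{equation}

\noindent\emph{Proof.} The error is at most $\sum r_j<(2.42\zeta+2.92)\sqrt\eta\le3\zeta\sqrt\eta$. For an increment $x$ we
have $|\nu|\le(|x|/r_j)\mathbf1\{|x|\ge r_j\}$. In the Gaussian case this gives $\E|\nu|\le e^{-\zeta_j^2/2}$. Almost
surely only finitely many labels are nonzero, so the error bound extends to all $u<1$ by continuity of $D$. Finally,
$\varphi(e^{-y^2/2})\le y^2e^{-y^2/2}$ for $y\ge6$, and successive terms $2^{j-1}\zeta_j^2e^{-\zeta_j^2/2}$ have ratio
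below $1/2$. $\square$
\medskip

To show that $\kappa<85$, sample a standard Brownian motion at the multiples of $\eta_0=500^{-2}$, and put $a=0.464$.
Follow the samples by a center that starts at zero. At the $k$-th sample move it by $ad_k$, where $d_k$ is the current error
divided by $a$ and rounded toward zero. The remaining error $Y_k$ satisfies $|Y_k|<a$ and $Y_{k-1}+G_k=ad_k+Y_k$. The two
terms on the right have the same sign, so
\[
a^2\E d_k^2+\E Y_k^2\le\E Y_{k-1}^2+\eta_0.
\]
The average of $\E|d_k|$ over the samples is thus at most $\eta_0/a^2=232^{-2}$. Between samples add the refinement with
$\zeta=6$. The total error never exceeds $0.464+0.036=1/2$, and the entropy per unit time is at most
\[
\frac{\log[2e(1+232^2)]}{a^2}+\frac{72e^{-18}}{\eta_0}<84.4+0.3.
\]
Reading this process at the multiples of any $\eta$ gives a tracker. Hence $\kappa<85$.

For the lower bound on $\kappa$, take any tracker and let $N_s$ be an independent centered Gaussian of variance $s$. Write
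$\cH$ for differential entropy in nats, and put $\cH_k=\cH(S_k+N_\eta|C^k)$. These numbers lie between $\cH(N_\eta)$ and
$\frac12\ln[2\pi e(\eta+\frac14)]$. Since $G_{k+1}$ is independent of $(S_k,C^k)$, bounding an entropy below by a mutual
information gives
\begin{align*}
\ln2\cdot H(C_{k+1}|C^k)&\ge\cH(S_k+N_{2\eta}|C^k)-\cH_{k+1}\\
&\ge\eta\cJ_\eta/2+\cH_k-\cH_{k+1}.
\end{align*}
Here $\cJ_\eta$ is the infimum of the Fisher information of $Y+N_s$ over $|Y|\le1/2$ and $0<s\le2\eta$. The second line
uses de Bruijn's identity~\cite{S59}: the derivative of $\cH(Y+N_s)$ in $s$ is half the Fisher information. Summing over
$k$ gives $\kappa\ge\cJ_\eta/(2\ln2)$.

The least Fisher information on a unit interval is known to be $4\pi^2$~\cite{H74}, and the bound survives a little noise.
Integration by parts shows that the Fisher information is at least $\E(2u'-u^2)$ for any bounded Lipschitz function $u$.
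Choose $\alpha<\pi$ and $1/2<y_0<\pi/(2\alpha)$. Let $u(y)=2\alpha\tan\alpha y$ on $[-y_0,y_0]$, continued by constants.
Then $2u'-u^2$ equals $4\alpha^2$ on this interval and is bounded outside it. The probability outside tends to zero with
$\eta$, uniformly in $Y$. Thus $\liminf_{\eta\to0}\cJ_\eta\ge4\pi^2$, and $\kappa\ge2\pi^2/\ln2>28.4$.

\medskip
\noindent\emph{Proof of part (a).} Fix $\varepsilon\in(0,1)$. Choose $\eta$ so small that
$\zeta=\varepsilon/(3\sqrt\eta)\ge6$ and the right side of Eq.~(\ref{guard}) is at most $\varepsilon\eta$. By
Eq.~(\ref{kappa}) there are a large $K$ and a tracker with
\begin{equation}
H(C^K)+\log(1/\varepsilon+5)\le(\kappa+\varepsilon)K\eta.
\label{choice}
\end{equation}

We first make this tracker deterministic. Let $\xi_k$ be $G_k$ rounded to the nearest multiple of $\varepsilon/K$. By the
independence condition, the law of $(\xi^K,C^K)$ is reproduced if each $C_k$ is generated from $\xi^k$, $C^{k-1}$ and
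auxiliary randomness independent of $\xi^K$. Conditioning on this randomness does not increase the entropy on average, so
we may fix a suitable value of it. We obtain functions $f_k(\xi^k)$ with $H(f_1,\dots,f_K)\le H(C^K)$ and
\begin{equation}
|\xi_1+\dots+\xi_k-f_k(\xi^k)|\le(1+\varepsilon)/2.
\label{fk}
\end{equation}
This holds for all lattice arguments, because there are countably many and each has positive probability.

Now put
\[
\lambda=\lceil\log b\rceil,\quad n=b^2\lambda^2,\quad w=\frac b{1+10\varepsilon},\quad J=\lceil2\log\lambda\rceil,
\]
and $B=\lceil(1+9\varepsilon)w\rceil+1$. Every frame has $n$ ticks. Let $\hat\theta$ be the empirical transition matrix of
the previous frame, with entropy rate $\hat h$ and varentropy rate $\hat V$. If there is no previous frame, if $\hat\theta$
is not irreducible on the letters seen, or if $\hat V\notin(0,\lambda]$, all planned lengths are zero and the node records
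only the type.

Otherwise the frame is divided into \emph{cells} of $g=\lceil\eta w^2/(2^J\hat V)\rceil$ ticks. A \emph{step} consists of
$2^J$ cells, and a \emph{window} of $K$ steps. A non-terminal node lists the types of all cells so far, the unfinished one
included. The terminal node keeps only the type of the whole frame and the planned lengths. There are $O(\lambda^5)$ cells,
so the plan and the node are specified by $O(\lambda^6)$ bits. Together with the register and a stall flag they fit into $b$
bits for large $b$, and the table has the stated size.

Let $\hat I_t$ be $I_t$ computed within the frame from $\hat\theta$, omitting any transitions with $\hat\theta=0$. Put
$D_t=(\hat I_t-t\hat h)/w$. At each cell boundary define a center $\bar D_t$ as the sum of three terms. The first, the
\emph{anchor}, is the value of $D$ at the start of the current window, rounded to the nearest multiple of $\varepsilon$. The
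second is $f_k$ of the rounded increments of $D$ over the $k$ steps completed in this window, with $f_0=0$. The third is the
refinement of the increment of $D$ since the start of the current step, which uses the levels $j\le J$. By Eq.~(\ref{fk})
and Lemma~2,
\[
|D_t-\bar D_t|\le1/2+3\varepsilon
\]
at all cell boundaries, for every input. Keep $\bar D_t$ constant inside a cell, and plan the total lengths
\[
\Lambda_t=\max_{s\le t}\max\{0,\lfloor s\hat h+w(\bar D_s-\tfrac12-5\varepsilon)\rfloor\}.
\]
The node determines these numbers, so we have a plan. By Lemma~1(i) the extractor is timing-safe for every $\theta$.

To estimate the loss, let $\omega=b^{-1}\lambda^{-1/4}$. Call a frame \emph{accurate} if $\hat\theta$ has the same zeros as
$\theta$ and differs from it by at most $\omega$ in every entry. Equation~(\ref{azuma}), applied to the transition counts,
shows that any frame after the first is inaccurate with probability $O(e^{-c\lambda^{3/2}})$. This is smaller than any
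power of $1/b$, so such frames contribute $o(b^{-2})$ to the loss.

From now on we condition on the past of an accurate frame. All estimates are uniform in this past. We have $\hat V\to V$.
Over any $m$ ticks the increments of $wD_t$ and of $I_t-th$ differ by $O(\omega m)$, which is $o(w)$ within a window.

Stalls are rare. A cell has $O(b^2/\lambda^2)$ ticks. By Eq.~(\ref{azuma}), outside an event of probability
$2ne^{-c\lambda^2}$, the process $D$ stays within $\varepsilon$ of its value at the start of each cell. Then
$w(D_t-\bar D_t+\frac12+5\varepsilon)$ lies between $\varepsilon w$ and $(1+9\varepsilon)w$, so that
\begin{equation}
\hat I_t-\Lambda_t\le B,\qquad\hat I_t-\Lambda_t\ge\varepsilon w\ \text{ if }\ l_t>0.
\label{good}
\end{equation}
Let $F$ be the event of a stall at a node that satisfies Eq.~(\ref{good}). Under the law $\hat P$ generated by
$\hat\theta$, Lemma~1(ii) gives $\hat P(F)\le2^{O(\lambda^6)-\varepsilon w}$. For the true law, the Cauchy--Schwarz
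inequality gives
\[
P(F)^2\le\hat P(F)\Bigl(\max_x\sum_{x'}\frac{\theta(x,x')^2}{\hat\theta(x,x')}\Bigr)^n.
\]
The last factor is $(1+O(\omega^2))^n=e^{O(\lambda^{3/2})}$. Hence $p_s$ is also smaller than any power of $1/b$.

It remains to bound $H(v_{\rm end})$. The type contributes $O(\lambda)$. The planned lengths are functions of the anchors,
the values $f_k$ and the refinement labels, which we treat window by window. An incomplete last window is counted as a full
one.

Given the preceding anchor and the preceding $f_K$, a new anchor lies in an interval of length $1+4\varepsilon$. It costs at
most $\log(1/\varepsilon+5)$ bits.

A step has $(1+o(1))\eta w^2/V$ ticks. By the CLT and Eq.~(\ref{azuma}), the $K$ rounded increments converge in law to
$\xi^K$ and have bounded second moments. Replacing this vector by zero outside a large box changes the entropy of any
function of it by at most the entropy of the removed part. By the bound $\varphi$, that entropy is uniformly small. On a
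finite set entropy is continuous, so the values $f_1,\dots,f_K$ cost at most $H(C^K)+o(1)$.

For a refinement label of fixed level $j$, the CLT and uniform integrability give $\limsup\E|\nu|\le e^{-\zeta_j^2/2}$. Its
interval has $O(2^{-j}w^2)$ ticks, so Eq.~(\ref{azuma}) also gives $\E|\nu|=O(e^{-c\zeta_j^2})$, uniformly in $b$ and
$j\le J$. Dominated convergence and Eq.~(\ref{guard}) bound the cost of the labels by $\varepsilon\eta+o(1)$ per step.

By Eq.~(\ref{choice}) a window therefore costs at most $(\kappa+2\varepsilon)K\eta+o(1)$ bits. There are
$(1+o(1))nV/(K\eta w^2)$ windows, and the entropy of a frame is $nh+O(1)$. Since $n/w^2\ge\lambda^2$, the term $O(\lambda)$
is negligible, and Eq.~(\ref{frameloss}) gives
\[
\limsup_{b\to\infty}b^2\rho\le(1+10\varepsilon)^2(\kappa+2\varepsilon)V.
\]
A small enough $\varepsilon$ proves part (a). $\square$

\medskip
\noindent\emph{Proof of part (b).} We show that any extractor contains a tracker. If there is a seed, all probabilities
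below are conditional on it. Let $Q_t$ be the state of the machine, and put $O_t=(Q_t,X_t,T_t,W_t)$. Consider the random
variables
\begin{align*}
A_t&=-\log P(T_t),\\
R_t&=L_t+\log P(W_t|T_t),\\
Z_t&=-\log P(Q_t,X_t|T_t,W_t),\\
\Gamma_t&=-\log P(X_0\dots X_t|O_t).
\end{align*}
They measure the information spent on timing, the non-uniformity of the output, the information stored and the information
erased. The chain rule gives
\begin{equation}
I_t-\log P(X_0)=L_t+Z_t+A_t+\Gamma_t-R_t.
\label{balance}
\end{equation}

The variable $Z_t$ is nonnegative. Its mean is at most $b+\log|\cA|$, and it exceeds $b+\log|\cA|+r$ with probability at
most $2^{-r}$. Clearly $A_t$ is nondecreasing. So is $\Gamma_t$: the variable $O_{t+1}$ is a function of $O_t$ and
$X_{t+1}$, whence $P(O_{t+1})\ge P(O_t)\,\theta(X_t,X_{t+1})$. For $t'>t$, with $w_t$ the prefix of $w_{t'}$ of length
$L_t$,
\[
\E\,2^{R_t-R_{t'}}\le\sum_{T_{t'}}P(T_{t'})\sum_{w_{t'}}2^{L_t-L_{t'}}P(w_t|T_t)=1.
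\]
Every increment $\Delta R$ therefore has a nonnegative mean and satisfies $P(\Delta R<-r)\le2^{-r}$. It follows that
$\E|\Delta R|\le\E\Delta R+3$.

Put $\Phi_t=\E(A_t+\Gamma_t+R_t)$. Since $\E R_t=\E L_t-H(W_t|T_t)$, Eq.~(\ref{balance}) gives
$\limsup_t\Phi_t/t\le\rho+2\sigma$. Suppose that $b^2(\rho+2\sigma)\to\beta V<\infty$ along a subsequence. Fix $\eta$, $K$
and $\varepsilon\in(0,1)$, and now put $w=(1+\varepsilon)b$ and $m=\lceil\eta w^2/V\rceil$. By averaging over consecutive
stretches of $Km$ ticks, there is a time $s=s(b)$ with
\begin{equation}
\Phi_{s+Km}-\Phi_s\le(1+\varepsilon)^2\beta K\eta+o(1).
\label{window}
\end{equation}

Let $\Delta_k$ denote the increment from $s$ to $s+km$, for $k\le K$. The means of $\Delta_kA$, $\Delta_k\Gamma$ and
$|\Delta_kR|$ stay bounded as $b\to\infty$. By Eq.~(\ref{balance}), with probability tending to one, $Z_s\le2b$ and
\begin{equation}
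-\sqrt b\le\Delta_kI-\Delta_kL+Z_s\le b+\sqrt b
\label{band}
\end{equation}
for all $k\le K$. Let $[\,\cdot\,]$ denote rounding to the nearest multiple of $\varepsilon/4$, and define
\begin{align*}
S_k&=(\Delta_kI-kmh)/w,\\
C_k&=[(\Delta_kL-kmh+b/2)/w]-[\min\{Z_s,2b\}/w].
\end{align*}
On the event above,
\[
|S_k-C_k|\le\frac1{2(1+\varepsilon)}+\frac\varepsilon4+o(1)<\frac12.
\]
Given $T_s$, the vector $C^K$ is determined by $T_{s+Km}$ and by one rounded number with at most $8/\varepsilon+2$ values.
Hence
\begin{equation}
H(C^K|T_s)\le\E\Delta_KA+\log(8/\varepsilon+2).
\label{centropy}
\end{equation}

Let $p_b\to0$ be a positive upper bound on the probability that the event above fails. Average over $T_s$ the conditional
entropy of $C^K$ plus $p_b^{-1/2}$ times the conditional probability of failure. We find a value of $T_s$ for which the
entropy obeys Eq.~(\ref{centropy}) up to $o(1)$ and the probability of failure still tends to zero. Condition on this value.

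The pair $(S^k,C^k)$ is determined by the letters up to tick $s+km$. Given these letters, the later increments of $S$
converge in law to independent Gaussians of variance $\eta$, uniformly in the last letter. The laws of $(S^K,C^K)$ are thus
tight, and any limit point is a tracker. The vector $C^K$ lies on a fixed lattice, so by Fatou's lemma its entropy cannot
increase in the limit. Equations~(\ref{window}) and~(\ref{centropy}) give
\[
e(\eta,K)\le(1+\varepsilon)^2\beta K\eta+\log(8/\varepsilon+2).
\]
Divide by $K\eta$, let $K\to\infty$ and then $\varepsilon\to0$, and take the supremum over $\eta$. The result is
$\beta\ge\kappa$. We never used that the rules of the machine are the same at all ticks or independent of $\theta$.
$\square$
\medskip

The design in part (a) is meant for very large $b$. A much simpler plan already works at moderate sizes. Consider an ideal
SPD that clicks independently with probability $p=1-q$ per tick. The clock and count rate of Ref.~\cite{KRKM}, 16~ns and
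1.2~MHz, correspond to $p=0.0192$. With $\gamma=\log(q/p)\approx5.675$ we have $h\approx0.13692$ and
$V=pq\gamma^2<0.6065$. The available entropy is 7.131 bits per click.

Let the node be the pair $(t,k)$, where $k$ counts the clicks in the frame. At the nominal $p$ we have
$I_t-th=\gamma(k-pt)$. End the frame when this quantity reaches $a$ in absolute value, or when $t=n$. Put
\[
\Lambda_t=\max\{0,\lfloor th-a-2\log n-1\rfloor\}
\]
and $B=2a+2\log n+2$. The table is then Pascal's triangle, restricted to a band and halved whenever a bit is released. The
pair $(t,k)$ serves as the type, so by Lemma~1(i) the output is timing-safe for every actual click probability.

At the nominal $p$, every non-terminal node has $I-\Lambda<B$, and $I-\Lambda>2\log n+1$ if it releases a bit. At a given
tick the values of $I$ are spaced by $\gamma>1$, so Lemma~1(ii) gives $p_s\le1/n$. There are at most $2n+2a/\gamma+1$
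terminal nodes, fewer than $2.01n$ in the cases below. By Eq.~(\ref{frameloss}) a frame loses at most $\log n+5.01$ bits. If
$\bar t$ is its mean duration, Wald's identities show that its entropy is $h\bar t$ and that
$V\bar t\ge a^2(1-\bar t/n)$. Therefore
\begin{equation}
\rho\le(\log n+5.01)\,(V/a^2+1/n).
\label{finite}
\end{equation}

For $n=2^{13}$ and $a=41$ the state consists of 110 bits of register, 13 bits for $t$, four for $k\bmod16$ and the stall
flag, 128 bits in all. The table has $2^{17}$ entries of 16 bytes, the same 2~MB as in Ref.~\cite{KRKM}.
Equation~(\ref{finite}) gives more than 6.67 bits per click, against the 1.2 bits per accepted interval obtained there with
a 20-bit buffer. At this size block enumeration gives a comparable yield.

For $n=2^{22}$ and $a=473$ the state fits into 1024 bits, and the loss is below 0.0042 bits per click. In contrast, every
1024-bit extractor that works on separate blocks of a fixed length $n'$, releases its output at their ends and is exact for
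all $p$ loses more than 0.029 bits per click. Indeed, it releases at most 1025 bits per block, so for $n'\ge7600$ it loses
more than 0.1 bits per click. For shorter blocks, note that the polynomials $p^kq^{n'-k}$ are linearly independent. The
output must then be uniform given its length and $k$, so a block loses at least $H(k)$. The entropy of a sum of independent
identically distributed terms is concave in their number, so $H(k)/n'$ is smallest at $n'=7600$. Fourier inversion with
$|q+pe^{is}|\le e^{-2pqs^2/\pi^2}$, $|s|\le\pi$, bounds every binomial probability by $\sqrt{\pi/(8n'pq)}$. This gives
$H(k)>4.25$ for a mean of 145.92 clicks. The new plan thus loses about seven times less, although its table, with about
$10^9$ entries, is large.

These figures are calculated bounds for an ideal SPD; no device was built or simulated. The theorem covers detector memory
of a finite range and, like Ref.~\cite{KRKM}, it trusts the model of the source. The proof of Lemma~1(i) allows $\theta$ to
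change between frames, but not within one. Frames are longer than the blocks of an Elias extractor with the same memory, so
they ask for better stability. In the two examples they last at most 131~$\mu$s and about 67~ms. If the timing is hidden by
other means, streaming extractors need less memory than ours. The constant $\kappa$ is defined exactly by
Eq.~(\ref{kappa}), but we have located its value only within a factor of three.

In conclusion, we have found the asymptotically exact trade-off between memory and efficiency for a real-time QRNG whose
output timing is observable. The loss can be lowered from the order $(\log b)/b$ of block extraction to $\kappa V/b^2$ by a
deterministic table-driven extractor with perfectly uniform output. No extractor with the same memory does asymptotically
better without leaking.

\end{document}
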